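\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\oA}{\mathscr A}
\newcommand{\oB}{\mathscr B}
\newcommand{\oL}{\mathscr L}
\newcommand{\oV}{\mathscr V}
\newcommand{\oW}{\mathscr W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\wrt}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

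\begin{document}

\title[Bilinear embedding by level sets]{Bilinear embedding for perturbed divergence-form operators by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subseteq\R^d$ be an arbitrary open set. We give a short proof of Poggio's dimension-free bilinear embedding for operators $-\div(A\nabla)+\sk{\nabla}{b}-\div(c\,\cdot)+V$ with complex coefficients and mixed boundary conditions on $\Omega$. The proof combines the energy inequality of each semigroup with a Caccioppoli inequality on level sets. It uses only the $L^2$ theory of the operators, and it applies directly to rough coefficients and unbounded potentials. A later correction removed certain pairs of boundary conditions from the theorem. In two appendices we show that the embedding is true for these pairs in one order and false in the other.
\end{abstract}

\maketitle

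\section{Introduction}

Let $\Omega\subseteq\R^d$ be open and nonempty. We consider quadruples $\oA=(A,b,c,V)$ with $A\in L^\infty(\Omega;\C^{d\times d})$, $b,c\in L^\infty(\Omega;\C^d)$ and $0\leq V\in L^1_{\rm loc}(\Omega)$. For $u,\varphi\in H^1(\Omega)$ define two functions on $\Omega$ by
$$
\ga[u,\varphi]=\sk{A\nabla u}{\nabla\varphi}+\sk{\nabla u}{b}\overline\varphi+u\sk{c}{\nabla\varphi}+Vu\overline\varphi,
\qquad
[u]_V=\sqrt{|\nabla u|^2+V|u|^2}.
$$
A closed subspace $\oV$ of $H^1(\Omega)$ then determines the sesquilinear form
$$
\ga(u,\varphi)=\int_\Omega\ga[u,\varphi],\qquad \Dom(\ga)=\{u\in\oV:[u]_V\in L^2(\Omega)\}.
$$
Under the assumptions below it is densely defined, closed and sectorial. We write $\oL^{\oA}$ for the associated operator on $L^2(\Omega)$, and $T^{\oA,\oV}_t=\exp(-t\oL^{\oA})$.

\subsection{Mixed boundary conditions}\label{s:bc}
For a closed set $\Sigma\subseteq\partial\Omega$, let $H^1_\Sigma(\Omega)$ be the closure of $C_c^\infty(\R^d\setminus\Sigma)|_\Omega$ in $H^1(\Omega)$. Thus $H^1_{\partial\Omega}(\Omega)=H^1_0(\Omega)$. Each of our spaces $\oV,\oW$ is either $H^1(\Omega)$ or some $H^1_\Sigma(\Omega)$. We call the ordered pair $(\oV,\oW)$ \emph{admissible} if
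$$
\oV\in\{H^1_0(\Omega),H^1(\Omega)\}\qquad\text{or}\qquad \oW=H^1_\Sigma(\Omega)\ \text{ for some }\Sigma.
$$
The pair $(\oV,\oV)$ is always admissible. For these spaces, \emph{Assumption BE} of \cite{P2,MP} says exactly that both $(\oV,\oW)$ and $(\oW,\oV)$ are admissible.

\subsection{The class $\cB_p$}
For $r>1$ and $\xi\in\C^d$ put $\cJ_r\xi=\xi+(r-2)\Re\xi$ and
$$
\Gamma^{\oA}_r(x,\xi)=\Re\sk{A(x)\xi}{\cJ_r\xi}+\Re\sk{b(x)+\cJ_rc(x)}{\xi}+V(x).
$$
Let $p>1$ and $q=p/(p-1)$. Following Poggio \cite{P1}, we write $\oA\in\cB_p(\Omega)$ if there are $\mu,M>0$ such that, almost everywhere,
\begin{equation}\label{e:Bp}
|b-c|\leq M\sqrt V,\qquad \Gamma^{\oA}_r(\cdot,\xi)\geq\mu(|\xi|^2+V)\quad\text{for all }\xi\in\C^d,\ r\in\{p,q\}.
\end{equation}
For $b=c=0$ this is the $p$-ellipticity of Carbonaro and Dragi\v cevi\'c \cite{CD1}.

\subsection{Standard assumptions and notation}\label{s:std}
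Throughout, $\oV$ and $\oW$ are as in Section~\ref{s:bc}. The quadruples $\oA=(A,b,c,V)$ and $\oB=(B,\beta,\gamma,W)$ satisfy \eqref{e:Bp} with common constants $\mu,M$, and $\Lambda$ bounds the operator norms of $A(x)$ and $B(x)$. We set
$$
K=1+\Lambda+2\sqrt\Lambda+M.
$$
The form of $(\oB,\oW)$ is denoted by $\gb$. Given $f,g\in L^2(\Omega)$, we abbreviate
$$
u(t)=T^{\oA,\oV}_tf,\qquad v(t)=T^{\oB,\oW}_tg.
$$
The symbol $\iint$ denotes integration over $(0,\infty)\times\Omega$, or over the indicated subset. Outside the appendices, $C$ and the constants implied by $\lesssim$ are absolute. For a real function $\Phi$ on $\C$ we put $D\Phi=\partial_1\Phi+i\partial_2\Phi$. Since $[u]_V=0$ almost everywhere on $\{u=0\}$, we read $|u|^{r-2}[u]_V^2$ as $0$ on that set.

\subsection{Bilinear embedding for perturbed operators}
In Section~\ref{s:proof} we prove the following result.

\begin{theorem}\label{t:main}
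Let the standard assumptions and Assumption BE hold. Then, for all $f,g\in(L^p\cap L^q)(\Omega)$,
\begin{equation}\label{e:bil}
\int_0^\infty\!\!\int_\Omega\big[T^{\oA,\oV}_tf\big]_V\,\big[T^{\oB,\oW}_tg\big]_W\wrt x\wrt t\leq C_0\|f\|_p\|g\|_q,
\end{equation}
where $C_0$ is an absolute multiple of $K\mu^{-2}$. In particular, $C_0$ does not depend on $d$.
\end{theorem}

Apart from the explicit constant, this is \cite[Theorem~3]{P1}, in the form to which its author corrected it in \cite{P2}. Its predecessors are due to Dragi\v cevi\'c and Volberg \cite{DV} for real matrices on $\R^d$, and to Carbonaro and Dragi\v cevi\'c for complex matrices on $\R^d$ \cite{CD1}, on open sets \cite{CD2}, and with potentials \cite{CD3}.

\subsection{The remaining boundary conditions}
The statement in \cite{P1} allows all pairs $(\oV,\oW)$. Poggio \cite{P2} later found that \cite[Lemma~19]{CD2}, on which the proof depends, can fail without Assumption BE. He added that assumption and left open whether the embedding itself requires it. The next theorem answers this question.

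\begin{theorem}\label{t:rest}
\begin{enumerate}[{\rm(i)}]
\item Let the standard assumptions hold. Suppose that $p=2$, or that $p>2$ and $(\oV,\oW)$ is admissible, or that $p<2$ and $(\oW,\oV)$ is admissible. Then \eqref{e:bil} holds with a constant depending only, and continuously, on $\mu$ and $K$.
\item For every $p>2$ there are an open set $\Omega\subset\R^3$ and a real symmetric elliptic matrix function $A$ such that \eqref{e:bil} holds with no finite constant for
$$
\oA=(A,0,0,0),\quad \oB=(I,0,0,0),\quad \oV=H^1_\emptyset(\Omega),\quad \oW=H^1(\Omega).
$$
\end{enumerate}
\end{theorem}

So a single configuration of the original statement is left out: the smaller exponent goes with $H^1(\Omega)$, and the larger one with a space $H^1_\Sigma(\Omega)\neq H^1_0(\Omega)$. By (ii), the original statement is false in that configuration.

\subsection{Comparison with earlier proofs}
The proof in \cite{P1} establishes a generalised convexity of the Nazarov--Treil Bellman function \cite{NT}, mollifies that function, and replaces it by the approximating sequence of \cite{CD2}. It also uses contractivity and analyticity on $L^p$, interior elliptic regularity, and three successive approximations of the coefficients. The simplest earlier argument that we know is due to Morelato and Poggio \cite{MP}. It avoids smoothing the coefficients and also covers negative potentials, which we do not treat. It still rests on the convexity of the Bellman function and on a two-parameter family approximating it.

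We use none of these tools. For $p>2$, the Cauchy--Schwarz inequality reduces \eqref{e:bil} to bounds for
$$
\iint|v|^{q-2}[v]_W^2\qquad\text{and}\qquad\iint|v|^{2-q}[u]_V^2.
$$
The first is the usual energy of one semigroup. The second is a superposition of the energies of $u$ on the level sets of $v$, and each of these is estimated by testing the two equations with smooth cut-offs. This step needs no convexity, because its errors are integrated over all levels and then paid for by the energies of $u$ and $v$ separately.

Several ingredients are borrowed. The weight $|v|^{2-q}$ comes from the term $|\zeta|^2|\eta|^{2-q}$ of the Nazarov--Treil function, and differentiating a functional along the two semigroups is the heat-flow method of \cite{DV,CD1}. Superposing the dilates of a simple function is known in martingale theory as the integration method; see \cite{Os}. The identity in the proof of Lemma~\ref{l:point}(ii) is the one behind the definition of $\Gamma_r$ in \cite{P1}. Truncated powers have been used for $L^r$ estimates in, for example, \cite{Eg,CD2}. Lemma~\ref{l:test} is a variant of \cite[Lemma~4]{Eg} and of the corrected \cite[Lemma~19]{CD2}. We prove all of these statements below.

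\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{s:prelim} collects elementary facts about the forms.
\item Section~\ref{s:power} contains the energy inequality for one semigroup.
\item Section~\ref{s:level} contains the level-set estimate.
\item Section~\ref{s:proof} completes the proof of Theorem~\ref{t:main}.
\item Appendices~\ref{a:one} and~\ref{a:counter} prove Theorem~\ref{t:rest}. They are not needed for Theorem~\ref{t:main}.
\end{itemize}

\section{Properties of the forms}\label{s:prelim}

Exchanging $(\oA,\oV,f,p)$ with $(\oB,\oW,g,q)$ if necessary, we assume from now on that $p\geq2$. Since $\Gamma_r^{\oA}$ is affine in $r$, the lower bound in \eqref{e:Bp} holds for every $r\in[q,p]$, and in particular for $r=2$. Letting $|\xi|\to\infty$ there shows that $\mu\leq\Lambda<K$. The two lemmas of this section apply equally to $\gb$.

\begin{lemma}\label{l:point}
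For $u,\varphi\in H^1(\Omega)$ the following hold almost everywhere.
\begin{enumerate}[{\rm(i)}]
\item $|A\nabla u+uc|\leq K[u]_V$ and $|\ga[u,\varphi]|\leq K[u]_V[\varphi]_V$.
\item Let $w:[0,\infty)\to(0,\infty)$ be smooth and bounded, and suppose that $\rho(s):=2+2sw'(s)/w(s)$ takes values in $[q,p]$. Then
$$
\Re\ga[u,w(|u|^2)u]\geq\mu\,w(|u|^2)[u]_V^2.
$$
In particular, $\Re\ga[u,u]\geq\mu[u]_V^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality $\Gamma_2^{\oA}\geq0$ at $\xi=-(b+c)/(2\Lambda)$ gives $|b+c|^2\leq4\Lambda V$. Hence $|b|+|c|\leq|b+c|+|b-c|\leq(2\sqrt\Lambda+M)\sqrt V$, and both bounds follow.

(ii) Both sides vanish almost everywhere on $\{u=0\}$. Elsewhere put $\xi=\nabla u/u$, and evaluate $w$ and $\rho$ at $|u|^2$. The chain rule gives $\nabla(wu)=wu\,\cJ_\rho\xi$. Since $\Re\sk{c}{\cJ_\rho\xi}=\Re\sk{\cJ_\rho c}{\xi}$, we obtain
\[
\Re\ga[u,wu]=w|u|^2\,\Gamma_\rho^{\oA}(\cdot,\xi)\geq\mu w|u|^2(|\xi|^2+V)=\mu w[u]_V^2.\qedhere
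\]
\end{proof}

\begin{lemma}\label{l:test}
Let $(\oV,\oW)$ be admissible, and let $F:\C^2\to\C$ be Lipschitz with $F(0,\cdot)=0$. If $u\in\Dom(\ga)$ and $v\in\oW$, then $F(u,v)\in\Dom(\ga)$.
\end{lemma}

\begin{proof}
If $L$ is the Lipschitz constant, then $|F(u,v)|\leq L|u|$ and $|\nabla F(u,v)|\leq L(|\nabla u|+|\nabla v|)$. So it suffices to show that $F(u,v)\in\oV$, which is clear when $\oV=H^1(\Omega)$.

Let $\oV=H^1_\Sigma(\Omega)$, and approximate $u$ in $H^1(\Omega)$ by functions $u_n\in C_c^\infty(\R^d\setminus\Sigma)$. If $\Sigma=\partial\Omega$, put $v_n=v$. Otherwise admissibility lets us approximate $v$ in $H^1(\Omega)$ by functions $v_n\in C_c^\infty(\R^d)$. In the first case $F(u_n,v_n)$ is an $H^1$ function with compact support in $\Omega$. In the second it is a Lipschitz function with compact support in $\R^d\setminus\Sigma$. In both cases it belongs to $\oV$. This sequence is bounded in $H^1(\Omega)$ and tends to $F(u,v)$ in $L^2(\Omega)$. Since $\oV$ is weakly closed, $F(u,v)\in\oV$.
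\end{proof}

Applied to $(\oV,\oV)$, the lemma also covers Lipschitz functions of one variable that vanish at $0$.

By Lemma~\ref{l:point}, the form $\ga$ is closed and $\Re\ga(u,u)\geq(\mu/K)|\ga(u,u)|$. We use the following standard consequences \cite[Chapter~1]{Ou}. For $f\in L^2(\Omega)$, the function $u(z)=\exp(-z\oL^{\oA})f$ is holomorphic in the sector $|\arg z|<\arcsin(\mu/K)$ with values in $\Dom(\oL^{\oA})\subseteq\Dom(\ga)$. It satisfies $u'=-\oL^{\oA}u$, and it tends to $f$ in $L^2(\Omega)$ as $z\to0$ in any smaller sector.

Now let $\Theta:\C^2\to[0,\infty)$ be smooth, with bounded second derivatives and $\Theta(0,0)=0$. By Taylor's formula, $(u,v)\mapsto\int_\Omega\Theta(u,v)$ is a $C^1$ functional on $L^2\times L^2$. Hence $\cE(t)=\int_\Omega\Theta(u(t),v(t))$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$, and
\begin{equation}\label{e:flow}
-\cE'(t)=\Re\ga\big(u,D_\zeta\Theta(u,v)\big)+\Re\gb\big(v,D_\eta\Theta(u,v)\big),
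\end{equation}
provided that the two test functions lie in $\Dom(\ga)$ and $\Dom(\gb)$, respectively.

\section{The power functions}\label{s:power}

\begin{proposition}\label{p:energy}
Let $r\in[q,p]$ and $f\in(L^2\cap L^r)(\Omega)$. Then
$$
\iint|u|^{r-2}[u]_V^2\leq\frac1{r\mu}\|f\|_r^r.
$$
The same holds for $v$ and $g$.
\end{proposition}

\begin{proof}
For $0<\varepsilon<1$ define
$$
w(s)=\Big(\frac{s+\varepsilon}{1+\varepsilon s}\Big)^{(r-2)/2},\qquad\Phi(\zeta)=\int_0^{|\zeta|^2}w(s)\wrt s.
$$
The function $w$ is smooth and bounded, and
$$
\rho(s)=2+(r-2)\Big(\frac s{s+\varepsilon}-\frac s{s+1/\varepsilon}\Big)
$$
lies between $2$ and $r$. In particular, $D\Phi(\zeta)=2w(|\zeta|^2)\zeta$ is Lipschitz, so $D\Phi(u)\in\Dom(\ga)$ by Lemma~\ref{l:test}. Formula \eqref{e:flow} with $\Theta(\zeta,\eta)=\Phi(\zeta)$ and Lemma~\ref{l:point}(ii) give
$$
2\mu\iint w(|u|^2)[u]_V^2\leq\int_\Omega\Phi(f).
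$$
The fraction in the definition of $w$ lies between $s$ and $1$, so $w(s)\leq1+s^{(r-2)/2}$. By dominated convergence, the right-hand side tends to $(2/r)\|f\|_r^r$ as $\varepsilon\to0$. Fatou's lemma on the left finishes the proof.
\end{proof}

\section{The level-set estimate}\label{s:level}

Fix once and for all two smooth functions $\phi,\psi$ on $\C$ such that
\begin{itemize}
\item $\phi\geq0$ has compact support, and $\phi(\zeta)=|\zeta|^2$ for $|\zeta|\leq1$;
\item $0\leq\psi\leq1$, with $\psi(\eta)=0$ for $|\eta|\leq1/2$ and $\psi(\eta)=1$ for $|\eta|\geq1$.
\end{itemize}
We begin with a pointwise form of Caccioppoli's inequality.

\begin{lemma}\label{l:cacc}
Let $u,\chi\in H^1(\Omega)$ with $0\leq\chi\leq1$. Then, almost everywhere,
$$
\Re\ga[u,\chi^2D\phi(u)]\geq\mu\chi^2[u]_V^2-CK\one_{\{|u|>1\}}[u]_V^2-C\frac{K^2}\mu|\nabla\chi|^2.
$$
\end{lemma}

\begin{proof}
By the product rule,
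$$
\ga[u,\chi^2D\phi(u)]=\chi^2\ga[u,D\phi(u)]+2\chi\,\overline{D\phi(u)}\,\sk{A\nabla u+uc}{\nabla\chi}.
$$
On $\{|u|\leq1\}$ we have $\ga[u,D\phi(u)]=2\ga[u,u]$. On $\{|u|>1\}$ we use $[D\phi(u)]_V\lesssim[u]_V$. By Lemma~\ref{l:point} and $\mu\leq K$, it follows that
$$
\Re\ga[u,D\phi(u)]\geq2\mu[u]_V^2-CK\one_{\{|u|>1\}}[u]_V^2.
$$
The last term in the product rule has modulus at most
\[
CK\chi[u]_V|\nabla\chi|\leq\mu\chi^2[u]_V^2+C^2K^2\mu^{-1}|\nabla\chi|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:level}
Under Assumption BE, for all $f,g\in L^2(\Omega)$,
$$
\mu\iint_{\{|v|\geq1\}}[u]_V^2\lesssim K\iint_{\{|u|>1\}}[u]_V^2+\frac{K^2}\mu\iint_{\{1/2<|v|<1\}}[v]_W^2+\big|\{|g|>1/2\}\big|.
$$
\end{proposition}

\begin{proof}
Take $\Theta(\zeta,\eta)=\phi(\zeta)\psi(\eta)^2$, and write $\chi=\psi(v)$ and $E=\{1/2<|v|<1\}$. The two test functions in \eqref{e:flow} are
$$
\varphi_1=\chi^2D\phi(u),\qquad\varphi_2=2\phi(u)\,\chi\,D\psi(v).
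$$
They lie in the form domains by Lemma~\ref{l:test}, applied to $(\oV,\oW)$ and to $(\oW,\oV)$. All derivatives of $\psi$ vanish outside the annulus $1/2<|\eta|<1$, so the chain rule gives
$$
|\nabla\chi|\lesssim\one_E[v]_W,\qquad[\varphi_2]_W\lesssim\one_E\big([v]_W+\chi[u]_V\big).
$$
By Lemma~\ref{l:point}(i) and Young's inequality,
$$
|\gb[v,\varphi_2]|\leq\frac\mu2\chi^2[u]_V^2+C\frac{K^2}\mu\one_E[v]_W^2.
$$
We insert this bound and Lemma~\ref{l:cacc} into \eqref{e:flow} and get
$$
\frac\mu2\int_\Omega\chi^2[u]_V^2\leq-\cE'(t)+CK\int_{\{|u|>1\}}[u]_V^2+C\frac{K^2}\mu\int_E[v]_W^2.
$$
Now integrate in $t$. We have $\chi=1$ on $\{|v|\geq1\}$, $\cE\geq0$, and $\cE(0)\leq\|\phi\|_\infty|\{|g|>1/2\}|$. This gives the claim.
\end{proof}

\section{Proof of the bilinear embedding}\label{s:proof}

Let $f,g\in(L^p\cap L^q)(\Omega)\subseteq L^2(\Omega)$, normalised so that $\|f\|_p=\|g\|_q=1$. The Cauchy--Schwarz inequality and Proposition~\ref{p:energy} give
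\begin{equation}\label{e:CS}
\Big(\iint[u]_V[v]_W\Big)^2\leq\iint|v|^{2-q}[u]_V^2\cdot\iint|v|^{q-2}[v]_W^2\leq\frac1\mu\iint|v|^{2-q}[u]_V^2.
\end{equation}
If $p=2$, we conclude by Proposition~\ref{p:energy}, with no condition on the pair $(\oV,\oW)$.

Let $p>2$. For $s>0$, Proposition~\ref{p:level} applied to $s^{-1/p}f$ and $s^{-1/q}g$ reads
\begin{align*}
\mu s^{-2/p}\iint_{\{s\leq|v|^q\}}[u]_V^2
&\lesssim Ks^{-2/p}\iint_{\{s<|u|^p\}}[u]_V^2\\
&\quad+\frac{K^2}\mu s^{-2/q}\iint_{\{|v|^q<s<2^q|v|^q\}}[v]_W^2+\big|\{s<2^q|g|^q\}\big|.
\end{align*}
Multiply by $\kappa=1-2/p\in(0,1)$ and integrate over $s\in(0,\infty)$. Since $q\kappa=2-q$ and $2^q\leq4$, we have
$$
\kappa\int_0^{|v|^q}\frac{\mathrm ds}{s^{2/p}}=|v|^{2-q},\qquad
\kappa\int_0^{|u|^p}\frac{\mathrm ds}{s^{2/p}}=|u|^{p-2},\qquad
\int_{|v|^q}^{2^q|v|^q}\frac{\mathrm ds}{s^{2/q}}\leq3|v|^{q-2}.
$$
Tonelli's theorem and Proposition~\ref{p:energy} therefore yield
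$$
\mu\iint|v|^{2-q}[u]_V^2\lesssim K\iint|u|^{p-2}[u]_V^2+\frac{K^2}\mu\iint|v|^{q-2}[v]_W^2+\|g\|_q^q\lesssim\frac{K^2}{\mu^2}.
$$
By \eqref{e:CS}, $\iint[u]_V[v]_W\lesssim K\mu^{-2}$. This proves Theorem~\ref{t:main}.\qed

\appendix

\section{One admissible pair: proof of Theorem~\ref{t:rest}(i)}\label{a:one}

The case $p=2$ was settled in Section~\ref{s:proof}, so let $p>2$ and let $(\oV,\oW)$ be admissible. In this appendix, implicit constants may depend continuously on $\mu$ and $K$.

The function $\varphi_2$ of Section~\ref{s:level} need no longer belong to $\oW$. It arose from the time derivative of the cut-off $\psi(v)$. We therefore replace $\psi(v)$ by a cut-off that is nonincreasing in time, whose time derivative can be discarded. Its size is controlled by the summation by parts behind the pathwise form of Doob's inequality \cite{ABPST}.

\subsection{Complex time}
Put $\theta=\mu/(2K)<1/2$, so that $v(z)$ is holomorphic for $|\arg z|<2\theta$. In the proof of Proposition~\ref{p:energy} with $r=q$ we have $|\cJ_\rho\xi|\leq|\xi|$, and so $[wv]_W\leq w[v]_W$. For $|\vartheta|\leq\theta$, Lemma~\ref{l:point} gives
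$$
\Re\big(e^{i\vartheta}\gb[v,wv]\big)\geq(\mu-K\theta)\,w[v]_W^2=\tfrac\mu2\,w[v]_W^2.
$$
The same proof thus applies along the ray $\arg z=\vartheta$, and shows that
\begin{equation}\label{e:ray}
\int_0^\infty\!\!\int_\Omega|v(te^{i\vartheta})|^{q-2}[v(te^{i\vartheta})]_W^2\wrt x\wrt t\lesssim\|g\|_q^q,\qquad|\vartheta|\leq\theta.
\end{equation}

Fix a smooth convex function $\ell_0$ on $\R$ that vanishes on $(-\infty,-\log2]$, is affine on $[0,\infty)$, and satisfies $\ell_0(0)=1$. Then $\ell(\eta)=\ell_0(\log|\eta|)$ is nonnegative, smooth and subharmonic on $\C$. It vanishes for $|\eta|\leq1/2$ and is at least $1$ for $|\eta|\geq1$. Its derivatives of order $j=1,2$ are $O(|\eta|^{-j})$. Define
$$
N(z)=\int_{\{|v(z)|>1/2\}}\frac{[v(z)]_W^2}{|v(z)|^2}\wrt x,\qquad
\cI=\int_{-\theta}^\theta\int_0^\infty N(te^{i\vartheta})\wrt t\wrt\vartheta.
$$
Let $\chi\in\oW$ with $0\leq\chi\leq1$. Lemma~\ref{l:test} for the pair $(\oW,\oW)$, with $F(\eta,\zeta)=D\ell(\eta)\min\{1,|\zeta|\}$, shows that $\chi D\ell(v)\in\Dom(\gb)$. Moreover,
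$$
[\chi D\ell(v)]_W\lesssim\one_{\{|v|>1/2\}}\big(|v|^{-2}[v]_W+|v|^{-1}|\nabla\chi|\big).
$$
The justification of \eqref{e:flow} is unaffected by a bounded factor depending only on $x$. Hence, for $z$ in $R=\{1/2<|z|<4,\ |\arg z|<\theta\}$,
\begin{equation}\label{e:dl}
\Big|\frac{\mathrm d}{\mathrm dt}\int_\Omega\chi\,\ell(v(tz))\Big|\leq4\big|\gb\big(v(tz),\chi D\ell(v(tz))\big)\big|\lesssim N(tz)+\|\nabla\chi\|_2^2.
\end{equation}

\subsection{Monotone cut-offs}
Let $\sigma$ be area measure divided by $\pi\sin^2\theta$. For $k\in\mathbb Z$ put
$$
m_k=\int_R\ell(v(2^kz))\wrt\sigma(z).
$$
The integrand is a continuous $\oW$-valued function on $\overline R$. So $0\leq m_k\in\oW$, and $\|\nabla m_k\|_2^2\lesssim\int_RN(2^kz)\wrt\sigma(z)$. In polar coordinates one finds
\begin{equation}\label{e:polar}
\sum_k2^k\|\nabla m_k\|_2^2\lesssim\cI,\qquad\int_R\int_0^\infty N(tz)\wrt t\wrt\sigma(z)\lesssim\cI.
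\end{equation}

Let $t\in[2^k,2^{k+1}]$. The disc of radius $\sin\theta$ centred at $2^{-k}t$ lies in $R$ and has $\sigma$-measure $1$. The Taylor series of $z\mapsto v(2^kz)$ about its centre converges absolutely in $L^2(\Omega)$ on the closed disc. For almost every $x$ it therefore defines a holomorphic function of $z$, whose composition with $\ell$ is subharmonic. The sub-mean value property gives $m_k\geq\ell(v(t))$ almost everywhere.

Fix integers $n<n'$ and set
$$
\chi_k=\min\Big\{1,\max_{k\leq j\leq n'}m_j\Big\}\quad(n\leq k\leq n'),\qquad\chi_{n'+1}=0.
$$
These functions lie in $\oW$, by Lemma~\ref{l:test} with $V=0$ applied to positive parts and truncations. They are nonincreasing in $k$, and
\begin{equation}\label{e:cover}
\chi_k=1\ \text{ a.e. on }\{|v(t)|\geq1\},\qquad t\in[2^k,2^{k+1}],\ n\leq k\leq n'.
\end{equation}
Since $|\nabla\chi_k|^2\leq\sum_{j\geq k}|\nabla m_j|^2$, the first bound in \eqref{e:polar} gives
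\begin{equation}\label{e:gradchi}
\sum_{k=n}^{n'}2^k\|\nabla\chi_k\|_2^2\leq2\sum_j2^j\|\nabla m_j\|_2^2\lesssim\cI.
\end{equation}
Wherever $\chi_k>\chi_{k+1}$, we have $m_k\geq\chi_k\geq(\chi_k+\chi_{k+1})/2$. Hence
$$
\frac12\chi_n^2\leq\sum_{k=n}^{n'}m_k(\chi_k-\chi_{k+1})=m_n\chi_n+\sum_{k=n}^{n'-1}(m_{k+1}-m_k)\chi_{k+1}.
$$
By \eqref{e:dl},
$$
\int_\Omega(m_{k+1}-m_k)\chi_{k+1}\lesssim\int_R\int_{2^k}^{2^{k+1}}N(tz)\wrt t\wrt\sigma(z)+2^k\|\nabla\chi_{k+1}\|_2^2.
$$
Using $m_n\chi_n\leq m_n^2+\chi_n^2/4$ together with \eqref{e:polar} and \eqref{e:gradchi}, we conclude that
\begin{equation}\label{e:doob}
\|\chi_n\|_2^2\lesssim\|m_n\|_2^2+\cI.
\end{equation}

\subsection{Conclusion}
Since $(\oV,\oW)$ is admissible, Lemma~\ref{l:test} with $F(\zeta,\eta)=D\phi(\zeta)\min\{1,|\eta|\}^2$ gives $\chi_k^2D\phi(u)\in\Dom(\ga)$. Thus
$$
-\frac{\mathrm d}{\mathrm dt}\int_\Omega\chi_k^2\phi(u)=\Re\ga\big(u,\chi_k^2D\phi(u)\big).
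$$
Apply Lemma~\ref{l:cacc}, integrate over $[2^k,2^{k+1}]$, and sum over $n\leq k\leq n'$. Because $\phi\geq0$ and $\chi_{k+1}\leq\chi_k$, the boundary terms add up to at most $\int_\Omega\chi_n^2\phi(u(2^n))\lesssim\|\chi_n\|_2^2$. By \eqref{e:cover}, \eqref{e:gradchi} and \eqref{e:doob},
$$
\int_{2^n}^{2^{n'+1}}\!\!\int_{\{|v|\geq1\}}[u]_V^2\lesssim\iint_{\{|u|>1\}}[u]_V^2+\cI+\|m_n\|_2^2.
$$
As $n\to-\infty$, $m_n$ tends to $\sigma(R)\ell(g)$ in $L^2(\Omega)$. Letting also $n'\to\infty$, we obtain a substitute for Proposition~\ref{p:level}:
$$
\iint_{\{|v|\geq1\}}[u]_V^2\lesssim\iint_{\{|u|>1\}}[u]_V^2+\cI+\|\ell(g)\|_2^2.
$$

As in Section~\ref{s:proof}, apply this to $s^{-1/p}f$ and $s^{-1/q}g$, multiply by $\kappa$, and integrate in $s$. After rescaling, $N(z)$ becomes the integral of $|v(z)|^{-2}[v(z)]_W^2$ over $\{s<2^q|v(z)|^q\}$. Its integral in $s$ is $2^q\int_\Omega|v(z)|^{q-2}[v(z)]_W^2$. So, by \eqref{e:ray}, the contribution of $\cI$ is $\lesssim\|g\|_q^q$. The last term contributes at most
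$$
\|g\|_q^q\int_0^4\ell(s^{-1/q})^2\wrt s\lesssim\|g\|_q^q\int_0^4(1+|\log s|)^2\wrt s\lesssim\|g\|_q^q.
$$
Therefore $\iint|v|^{2-q}[u]_V^2\lesssim\|f\|_p^p+\|g\|_q^q$, and \eqref{e:CS} completes the proof.\qed

\section{A counterexample: proof of Theorem~\ref{t:rest}(ii)}\label{a:counter}

We combine the singular solution of Meyers \cite{Me} with walls that only the Neumann semigroup detects. Fix $0<\alpha<1-2/p$, and use cylindrical coordinates $(r,\vartheta,x_3)$ in $\R^3$. Put
$$
S=\R^2\times(0,\pi),\qquad\Omega=\big\{x\in S:r\notin\{0,1,\tfrac12,\tfrac14,\dots\}\big\},\qquad A=I-(1-\alpha^2)\,e_\vartheta\otimes e_\vartheta.
$$
Both $A$ and $I$ are real, symmetric and elliptic, so $\oA,\oB\in\cB_p(\Omega)$. Since $S\setminus\Omega$ is a null set, $\oV=H^1_\emptyset(\Omega)$ consists of the restrictions of the functions in $H^1(S)$.

Let $h=\omega(r)r^\alpha\cos\vartheta\in\oV$, where $\omega$ is smooth, equals $1$ for $r\leq1$, and vanishes for $r\geq2$. Away from the axis,
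$$
\div(A\nabla h)=r^{-1}\partial_r(r\partial_rh)+\alpha^2r^{-2}\partial_\vartheta^2h.
$$
This function is bounded and vanishes outside $\{1\leq r\leq2\}$. Integrate by parts over $S\cap\{r>\varepsilon\}$ against a function in $C_c^\infty(\R^3)$. The flat faces contribute nothing, and the cylinder $r=\varepsilon$ contributes $O(\varepsilon^\alpha)$. Hence $h\in\Dom(\oL^{\oA})$, and $f=h+\oL^{\oA}h$ is bounded with bounded support. The resolvent formula $h=\int_0^\infty e^{-t}u(t)\wrt t$ converges in $H^1(\Omega)$, by Proposition~\ref{p:energy} with $r=2$. Therefore
$$
\int_0^\infty e^{-t}|\nabla u(t)|\wrt t\geq|\nabla h|\geq\alpha r^{\alpha-1}\qquad\text{a.e. on }\{r<1\}.
$$

For $j\geq0$, the tube $\Omega_j=S\cap\{2^{-j-1}<r<2^{-j}\}$ is a component of $\Omega$. So $g_j=\one_{\Omega_j}\cos x_3$ belongs to $\oW=H^1(\Omega)$. Integration by parts along vertical segments shows that $\oL^{\oB}g_j=g_j$, and thus $T_t^{\oB,\oW}g_j=e^{-t}g_j$. With $g=g_j$, the left-hand side of \eqref{e:bil} is at least
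$$
\int_{\Omega_j}\alpha r^{\alpha-1}\sin x_3\wrt x=c_\alpha2^{-j(1+\alpha)},\qquad c_\alpha>0.
$$
On the other hand, $\|g_j\|_q\leq|\Omega_j|^{1/q}\lesssim2^{-2j/q}$. Since $1+\alpha<2-2/p=2/q$, inequality \eqref{e:bil} fails as $j\to\infty$.\qed

\end{document}
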